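\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ess}[1]{\lvert#1\rvert_{\mathrm{e}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{main_theorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Question}

\begin{document}
\title[The covering index and measures of noncompactness]{The covering index of a Banach space\\ and measures of noncompactness}
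\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20; Secondary 46B06, 52C17}

\begin{abstract}
We prove a formula for the power type of Raja's covering index of an arbitrary Banach space, and we characterize each power type lower bound by an inequality for the measure of noncompactness of Minkowski sums in the dual space. We also find the order of the index for $C(K)$-spaces and noncommutative $L_p$-spaces, and we show that it is not governed by asymptotic smoothness and convexity.
\end{abstract}
\maketitle

\section{Introduction}
If the unit ball of a Banach space is covered by finitely many closed convex sets, how large a ball must one of them contain? Kadets \cite{kadets} proved that in a Hilbert space the inradii of the covering bodies add up to at least $1$. Raja \cite{raja1} showed that in every infinite-dimensional space one of the sets contains balls of arbitrarily high finite dimension and radius close to $1$. For balls of finite codimension the answer depends on the space, and in \cite{raja2} he introduced an index which measures it. In this paper we identify the linear property which is responsible for the rate of decay of that index.

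Throughout, $X$ is an infinite-dimensional real Banach space, not necessarily separable; complex spaces are treated as real ones. We write $B_X$ and $S_X$ for its unit ball and sphere, and $\cof(X)$ for the family of its closed subspaces of finite codimension. The {\it essential inradius} of a set $A\subseteq X$ is
$$
\ro(A)=\sup\bigl\{r\geq 0\colon x+rB_Y\subseteq A\mbox{ for some }x\in X\mbox{ and }Y\in\cof(X)\bigr\},
$$
with $\ro(\varnothing)=0$. By a {\it covering} we mean a finite sequence of closed convex sets whose union is $B_X$. The {\it covering index} of $X$ is the sequence
$$
\Theta_X(n)=\inf\Bigl\{\max_{1\leq i\leq n}\ro(A_i)\colon (A_i)_{i=1}^n\mbox{ is a covering}\Bigr\}\quad(n\in\N).
$$

Raja estimated $\Theta_X$ by means of the asymptotic moduli of smoothness and convexity. In particular, $\Theta_X(n)\gtrsim n^{-1/p}$ whenever $X$ has an equivalent asymptotically uniformly smooth (AUS) norm of power type $p$ \cite[Thm.~3.5]{raja2}. He asked to what extent the index is actually governed by these moduli \cite[Problem~4.7]{raja2}. Kania and Ma\'slany \cite{km} proved that $\Theta_{\ell_2}(n)=n^{-1/2}$ and gave a partial answer, on the level of upper estimates for Bochner spaces. They also asked for the rate of decay in noncommutative $L_p$-spaces.

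The relevant invariant turns out to be of a different kind. For a nonempty bounded set $F\subset X^\ast$ let $\chi(F)$ be its {\it Hausdorff measure of noncompactness}, that is, the infimum of those $r>0$ for which $F$ can be covered by finitely many balls of radius $r$. Define
$$
b_X(n)=\inf\bigl\{\chi(F_1+\ldots+F_n)\colon F_i\subset X^\ast\mbox{ bounded and symmetric},\ \chi(F_i)\geq 1\bigr\}.
$$
Thus $b_X$ describes the best inequality of Brunn--Minkowski type that $\chi$ satisfies in $X^\ast$.

\begin{main_theorem}
For every infinite-dimensional Banach space $X$ there is $c_X>0$ such that
\begin{equation}\label{twosided}
c_X\,\frac{b_X(n)}{n\log 2n}\leq\Theta_X(n)\leq 4\,\frac{b_X(n)}{n}\quad(n\in\N).
\end{equation}
The following limits exist and satisfy
\begin{equation}\label{formula}
\lim_{n\to\infty}\frac{\lvert\log\Theta_X(n)\rvert}{\log n}=1-\lim_{n\to\infty}\frac{\log b_X(n)}{\log n}.
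\end{equation}
Moreover, if $1\leq p\leq\infty$ and $1/p+1/q=1$, then:
\begin{itemize}
\item[{\rm (A)}] $\Theta_X(n)\gtrsim n^{-1/p}$ if and only if $b_X(n)\gtrsim n^{1/q}$;
\item[{\rm (B)}] there is $c>0$ such that every covering satisfies
\begin{equation}\label{cov}
\bigl\|(\ro(A_i))_{i=1}^n\bigr\|_p\geq c
\end{equation}
if and only if there is $c'>0$ such that for all $n\in\N$ and all nonempty bounded symmetric sets $F_1,\ldots,F_n\subset X^\ast$ we have
\begin{equation}\label{bm}
\chi(F_1+\ldots+F_n)\geq c'\bigl\|(\chi(F_i))_{i=1}^n\bigr\|_q.
\end{equation}
\end{itemize}
\end{main_theorem}

Inequality \eqref{bm} holds whenever $X^\ast$ has cotype $q$. We therefore get lower bounds for spaces, such as $C[0,1]$, which have no AUS renorming at all. For classical spaces the outcome is as follows.

\begin{corollary*}
Let $K$ be an infinite compact Hausdorff space, and let $M$ be an infinite-dimensional von Neumann algebra with a faithful normal semifinite trace $\tau$.
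\begin{itemize}
\item[{\rm (i)}] If $K$ is scattered, then $\Theta_{C(K)}(n)=1$ for all $n$. Otherwise $\Theta_{C(K)}(n)\asymp n^{-1/2}$.
\item[{\rm (ii)}] For $X=\mathcal{K}(\ell_2)$ and $X=\mathcal{B}(\ell_2)$ we have $\Theta_X(n)\asymp n^{-1/2}$.
\item[{\rm (iii)}] Let $X=L_p(M,\tau)$ with $1\leq p<\infty$. If $p\leq 2$, or if $M$ is a product of matrix algebras, then $\Theta_X(n)\asymp n^{-1/p}$. In all other cases $\Theta_X(n)\asymp n^{-1/2}$.
\end{itemize}
\end{corollary*}

For $1<p<\infty$, the lower bound $n^{-1/\min\{p,2\}}$ in (iii) and the commutative upper bound $n^{-1/p}$ are already in \cite{km}. For $L_p[0,1]$ with $p>2$ the correct order is $n^{-1/2}$. The order $n^{-1/p}$ given in \cite{km} rests on a renorming hypothesis which fails in that range.

Concerning Raja's problem, we show in Theorem~\ref{trees} that for each $1<p<\infty$ there are separable reflexive spaces with $\Theta_X(n)=n^{-1/p}$ for every $n$ which have neither an AUS nor an asymptotically uniformly convex (AUC) renorming. In particular, such a space can have exactly the covering index of a Hilbert space.

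Section~2 collects the notation and some elementary facts about seminorms and ultrafilters. Section~3 treats the case $1<p<\infty$; its main step is a passage from weak to strong type estimates (Lemma~\ref{weakstrong}). That method loses a logarithm at $p=\infty$, so in Section~4 we use a different one. Section~5 contains the examples and a sharp result on infinite-dimensional balls in coverings of $B_{\ell_2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
All seminorms are assumed to be continuous. The {\it essential norm} of a seminorm $\p$ on $X$ is
$$
\ess{\p}=\inf_{Y\in\cof(X)}\,\sup_{y\in B_Y}\p(y).
$$
It is monotone, positively homogeneous and subadditive. Since $2r\p(y)\leq\p(x+ry)+\p(x-ry)$, for $\ess{\p}>0$ and $t>0$ we have
\begin{equation}\label{sublevel}
\ro\bigl(\{x\in B_X\colon\p(x)\leq t\}\bigr)\leq t/\ess{\p}.
\end{equation}

We shall use the well-known formula ({\it cf. }\cite{ls})
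\begin{equation}\label{chi}
\chi(F)=\inf_{Y\in\cof(X)}\,\sup_{f\in F}\n{f|_Y}.
\end{equation}
It holds because $\n{f|_Y}=\dist(f,Y^\perp)$, the spaces $Y^\perp$ are exactly the finite-dimensional subspaces of $X^\ast$, and their bounded subsets are totally bounded. If $F$ is symmetric, then $\p_F(x)=\sup_{f\in F}f(x)$ is a seminorm and \eqref{chi} says that $\ess{\p_F}=\chi(F)$. Every seminorm is of this form, and $\p_{F+G}=\p_F+\p_G$. Hence \eqref{bm} may be read as an inequality for essential norms, and
$$
b_X(n)=\inf\bigl\{\ess{\p_1+\ldots+\p_n}\colon\ess{\p_i}\geq 1\mbox{ for }1\leq i\leq n\bigr\}.
$$

\begin{lemma}\label{fekete}
The sequence $b_X$ is nondecreasing, subadditive and supermultiplicative, and $b_X(1)=1$. Consequently, $\log b_X(n)/\log n$ converges to a number in $[0,1]$.
\end{lemma}
\begin{proof}
Only supermultiplicativity needs a comment. Split $mn$ seminorms of essential norm at least $1$ into $m$ groups of size $n$. The sum over each group has essential norm at least $b_X(n)$, so the total sum has essential norm at least $b_X(m)b_X(n)$. It follows that $b_X(n)\geq b_X(m)^{\lfloor\log n/\log m\rfloor}$ for $m\geq 2$. Thus the lower limit of $\log b_X(n)/\log n$ equals its supremum over $n\geq 2$.
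\end{proof}

Next, we fix a notation for iterated limits. It is close to the types of Krivine and Maurey \cite{krm} and to the asymptotic models of Halbeisen and Odell \cite{ho}. An ultrafilter $U$ on $X^\ast$ is called {\it bounded} if it contains a bounded set, and then we put
$$
\n{U}=\lim_{f,U}\n{f},\qquad\rad U=\inf_{z\in X^\ast}\lim_{f,U}\n{f-z}.
$$
Let $U_1,\ldots,U_n$ be bounded ultrafilters. The iterated limit $\lim_{f_1,U_1}\ldots\lim_{f_n,U_n}$ is the limit along a single ultrafilter on $(X^\ast)^n$, and we write $\lambda_1U_1+\ldots+\lambda_nU_n$ for the image of that ultrafilter under the map $(f_i)\mapsto\sum_i\lambda_if_i$. Thus
$$
\n{\lambda_1U_1+\ldots+\lambda_nU_n}=\lim_{f_1,U_1}\ldots\lim_{f_n,U_n}\n{\lambda_1f_1+\ldots+\lambda_nf_n}.
$$
This addition is associative but not commutative, so sums are always taken in the increasing order of the index. Each summand has its own variable; for instance, $U-U$ is in general not zero. Variables on which a function does not depend may be dropped from an iterated limit. Vectors are identified with principal ultrafilters, and they commute with all summands.

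Part (b) of the next lemma is a form of the difference argument of Brunel and Sucheston \cite{bs}.

\begin{lemma}\label{ultra}
\begin{itemize}
\item[{\rm (a)}] Every nonempty bounded set $F\subset X^\ast$ belongs to an ultrafilter $U$ with $\rad U\geq\chi(F)$.
\item[{\rm (b)}] Let $U_1,\ldots,U_n$ be bounded ultrafilters and $D_i=U_i-U_i$. Then each $D_i$ is weak$^\ast$-null, $\rad D_i\geq\rad U_i$, and for all $\e_1,\ldots,\e_n\in\{-1,0,1\}$ we have
$$
\n{\e_1D_1+\ldots+\e_nD_n}\leq 2\n{U_1+\ldots+U_n}.
$$
\item[{\rm (c)}] If $U$ is bounded and weak$^\ast$-null, then $\n{U}\leq 2\rad U$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $F$ and the sets $F\setminus(z+rB_{X^\ast})$, where $z\in X^\ast$ and $0<r<\chi(F)$, have the finite intersection property. Take any ultrafilter containing them.

(b) The first assertion is clear, and the second follows from $\lim_{f',U_i}\n{f-f'-z}\geq\rad U_i$. For the third one, write $\sum_i\e_i(f_i-f_i')=\sum_ig_i-\sum_ih_i$, where each of $g_i,h_i$ is one of the variables $f_i,f_i'$. Both $\n{\sum_ig_i}$ and $\n{\sum_ih_i}$ have iterated limit $\n{U_1+\ldots+U_n}$.

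(c) By weak$^\ast$ lower semicontinuity of the norm, $\n{z}\leq\n{U-z}$ for every $z\in X^\ast$. Hence $\n{U}\leq\n{U-z}+\n{z}\leq 2\n{U-z}$.
\end{proof}

Finally, we call a point {\it generic} for a covering $(A_i)_{i=1}^n$ if it lies on the boundary of no $A_i$. Boundaries of closed sets are nowhere dense, so generic points are dense in $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case $1<p<\infty$}
We first construct coverings from seminorms.

\begin{lemma}\label{upper}
Let $\p_1,\ldots,\p_n$ be seminorms with $a_i=\ess{\p_i}>0$. Suppose $\beta>\ess{\p_1+\ldots+\p_n}$ and let $t_1,\ldots,t_n$ be positive numbers with sum $1$. Then for every $\e>0$ there is a covering $(A_i)_{i=1}^n$ such that $\ro(A_i)\leq(2+\e)^2\beta t_i/a_i$ for each $i$.
\end{lemma}
\begin{proof}
Pick $Y\in\cof(X)$ with $\sum_i\p_i\leq\beta$ on $B_Y$. The unit ball of $X/Y$ lies in the convex hull of finitely many points of norm less than $1+\e$. Lift them to vectors of norm less than $1+\e$ and let $E$ be the span of these vectors. Then $B_X\subseteq E+(2+\e)B_Y$, so the seminorms $\psi_i(x)=\inf_{u\in E}\p_i(x-u)$ satisfy $\sum_i\psi_i\leq(2+\e)\beta$ on $B_X$. Therefore the sets
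$$
A_i=\{x\in B_X\colon\psi_i(x)\leq(2+\e)\beta t_i\}
$$
form a covering.

Fix $i$. As $E$ is finite-dimensional, there is a finite set $G$ of functionals dominated by $\p_i$ such that $\p_i(u)\leq(1+\e)\max_{f\in G}\lvert f(u)\rvert$ for $u\in E$. If $z$ is annihilated by $G$ and $u\in E$, then $\p_i(u)\leq(1+\e)\p_i(z-u)$, and so $\p_i(z)\leq(2+\e)\p_i(z-u)$. Thus $\ess{\psi_i}\geq a_i/(2+\e)$, and it remains to apply \eqref{sublevel}.
\end{proof}

For the converse we have to find a short vector outside all members of a given family of convex sets. A lower bound on a sum of seminorms does not say how that sum is distributed among its terms, and a direct estimate loses a logarithm. The next lemma avoids this loss. Its exhaustion argument is in the spirit of the factorization theorems of Nikishin and Pisier ({\it cf. }\cite{pisier}). For positive weights $w_i$ we write $w(J)=\sum_{i\in J}w_i$.

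\begin{lemma}\label{weakstrong}
Suppose $b_X(k)\geq 4$ for some $k\in\N$. Let $(\p_i)_{i\in I}$ be a finite family of seminorms with positive weights $(w_i)_{i\in I}$. Assume that $Y\in\cof(X)$ and $a>0$ satisfy
\begin{equation}\label{weak}
w\bigl(\{i\in I\colon\p_i(y)>t\}\bigr)\leq a/t\quad\mbox{for all }y\in B_Y,\ t>0.
\end{equation}
Then there is $I'\subseteq I$ with $w(I')\geq\frac12w(I)$ and $\ess{\sum_{i\in I'}w_i\p_i}\leq 8ka$.
\end{lemma}
\begin{proof}
Put $W=w(I)$ and $m(J)=\ess{\sum_{i\in J}w_i\p_i}$ for $J\subseteq I$. We {\it claim} that if $H\subseteq I$, $T>0$ and $m(H)\leq T$, then there is $H'\subseteq H$ with
$$
m(H')\leq T/2\quad\mbox{ and }\quad w(H\setminus H')\leq 4kaW/T.
$$
Call a set $J\subseteq H$ {\it small} if $w(J)\leq 4aW/T$, and {\it bad} if it is small and $m(J)>T/4$. There are no $k$ pairwise disjoint bad sets, since they would give $m(H)>b_X(k)T/4\geq T$. Remove from $H$ a maximal disjoint family of bad sets and let $H'$ be what remains. Then $w(H\setminus H')\leq 4kaW/T$ and $H'$ has no bad subset.

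Given $\e>0$, choose $Z\in\cof(X)$ with $Z\subseteq Y$ such that $\sum_{i\in J}w_i\p_i\leq T/4+\e$ on $B_Z$ for each of the finitely many small sets $J\subseteq H'$. For $y\in B_Z$ the set $\{i\in H'\colon\p_i(y)>T/(4W)\}$ is small, by \eqref{weak}. The other indices contribute at most $T/4$ to $\sum_{i\in H'}w_i\p_i(y)$. Hence $m(H')\leq T/2+\e$, and the claim follows.

Now take $N\in\N$ with $m(I)\leq 2^N\cdot 16ka$. Starting from $H=I$, apply the claim successively with $T=2^j\cdot 16ka$ for $j=N,N-1,\ldots,0$. The final set $I'$ has $m(I')\leq 8ka$, and the total weight removed is at most $\sum_{j\geq 0}2^{-j}W/4=W/2$.
\end{proof}

Leaving the sets of a covering one at a time is the idea behind the derivation used in \cite[\S 3]{raja2}. Lemma~\ref{weakstrong} allows us to leave many of them in a single move.

\begin{proposition}\label{escape}
Suppose $b_X(k)\geq 4$. Let $(A_i)_{i=1}^n$ be a covering, let $r_i>\ro(A_i)$ and $w_i>0$, and put $W=\sum_iw_i$. Assume that $g\colon(0,\infty)\to(0,\infty)$ is nondecreasing and
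\begin{equation}\label{hyp}
\Bigl\lvert\sum_{i\in I}w_i\p_i\Bigr\rvert_{\mathrm{e}}\geq g(w(I))
\end{equation}
for every nonempty $I\subseteq\{1,\ldots,n\}$ and all seminorms with $\ess{\p_i}\geq 1/r_i$ $(i\in I)$. Then
$$
1\leq 18k\int_0^W\frac{ds}{g(s/2)}.
$$
\end{proposition}
\begin{proof}
Fix $\delta>0$. Call a triple $(x,Y,I)$ {\it admissible} if $x\in X$, $Y\in\cof(X)$, $I\subseteq\{1,\ldots,n\}$ and $\dist(x+Y,A_i)>0$ for every $i\notin I$. We shall show that for any admissible triple with $I\neq\varnothing$ there is an admissible triple $(\tilde x,\tilde Y,I\setminus R)$, where $\varnothing\neq R\subseteq I$, such that
\begin{equation}\label{step}
\n{\tilde x-x}\leq\delta+18k\int_{w(I\setminus R)}^{w(I)}\frac{ds}{g(s/2)}.
\end{equation}
This suffices. Indeed, starting from $(0,X,\{1,\ldots,n\})$, in at most $n$ steps we reach a point outside all the sets $A_i$, hence of norm greater than $1$. We then add the inequalities \eqref{step} and let $\delta\to 0$.

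Choose a generic point $x'$ with $\n{x'-x}<\delta$, so close to $x$ that $(x',Y,I)$ is admissible. If $x'\notin A_i$ for some $i\in I$, put $R=\{i\}$ and $\tilde x=x'$.

Otherwise $x'$ is an interior point of $A_i$ for every $i\in I$. Let $\p_i$ be the Minkowski functional of $(A_i-x')\cap(x'-A_i)$. We have $\ess{\p_i}\geq 1/r_i$, because $x'+r_iB_Z\not\subseteq A_i$ for every $Z\in\cof(X)$. Set $a=g(w(I)/2)/(9k)$. By \eqref{hyp}, the conclusion of Lemma~\ref{weakstrong} fails for this $a$, and hence so does \eqref{weak}. Thus there are $y\in B_Y$ and $t>0$ with
$$
w\bigl(\{i\in I\colon\p_i(y)>t\}\bigr)>a/t.
$$
For each index $i$ in this set, at least one of the points $x'\pm y/t$ lies outside $A_i$. Therefore one of these two points, which we call $\tilde x$, lies outside $A_i$ for all $i$ in a set $R\subseteq I$ with $w(R)>a/(2t)$. We have
$$
\n{\tilde x-x'}\leq\frac1t\leq\frac{2w(R)}{a}=\frac{18k\,w(R)}{g(w(I)/2)},
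$$
and \eqref{step} follows from the monotonicity of $g$.

In both cases $\tilde x\in x'+Y$. For each $i\in R$ choose a functional which strictly separates $\tilde x$ from $A_i$, and let $\tilde Y$ be the intersection of $Y$ with the kernels of these functionals. Then $(\tilde x,\tilde Y,I\setminus R)$ is admissible.
\end{proof}

\begin{proof}[Proof of Main Theorem (first part)]
Lemma~\ref{upper} with $t_i=1/n$ gives the upper estimate in \eqref{twosided}, and hence the `only if' part of (A) for every $p$.

Suppose \eqref{cov} holds and $q<\infty$. In proving \eqref{bm} we may discard the sets with $\chi(F_i)=0$. Apply Lemma~\ref{upper} to $\p_i=\p_{F_i}$ with $t_i=a_i^q/\sum_ja_j^q$. Since $\n{(t_i/a_i)}_p=1/\n{(a_i)}_q$, we obtain \eqref{bm} with $c'=c/4$. For $q=\infty$, inequality \eqref{bm} always holds with $c'=1$. This proves the `only if' part of (B).

Now let $1<p<\infty$ and assume \eqref{bm}. Then $b_X$ is unbounded, so $b_X(k)\geq 4$ for some $k$. Given a covering and numbers $r_i>\ro(A_i)$, put $w_i=r_i^p$. If $\ess{\p_i}\geq 1/r_i$, then $\ess{w_i\p_i}^q\geq r_i^{(p-1)q}=w_i$. Thus \eqref{hyp} holds with $g(s)=c's^{1/q}$, and Proposition~\ref{escape} yields
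$$
\n{(r_i)}_p=W^{1/p}\geq\frac{c'}{36kp}.
$$
This proves \eqref{cov}. When all the $r_i$ are equal, the same argument uses only the estimate $b_X(m)\geq c'm^{1/q}$ $(m\in\N)$, so it also proves the `if' part of (A).

Finally, we prove the lower estimate in \eqref{twosided} under the assumption that $b_X(k)\geq 4$ for some $k$. Let $r>\Theta_X(n)$ and apply Proposition~\ref{escape} with $r_i=r$, $w_i=1$ and $g(s)=b_X(\lceil s\rceil)/r$. By Lemma~\ref{fekete} we have $b_X(n)\leq 2nb_X(m)/m$ for $m\leq n$, and therefore
$$
1\leq 36kr\sum_{m=1}^n\frac{1}{b_X(m)}\leq\frac{72krn}{b_X(n)}\sum_{m=1}^n\frac1m.
$$
Letting $r$ decrease to $\Theta_X(n)$ gives the required estimate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The endpoint cases}
We now consider a condition on $X^\ast$ which allows us to leave all the sets of a covering at once, with no loss in the constant.

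\begin{definition}
Let $1\leq q\leq\infty$ and $c>0$. We say that $X^\ast$ has {\it property} $L(q,c)$ if
$$
\n{U_1+\ldots+U_n}\geq c\,\bigl\|(\rad U_i)_{i=1}^n\bigr\|_q
$$
for all $n\in\N$ and all bounded ultrafilters $U_1,\ldots,U_n$ on $X^\ast$ with $\rad U_i>0$.
\end{definition}

\begin{proposition}\label{onestep}
If $X^\ast$ has property $L(q,c)$ and $1/p+1/q=1$, then every covering satisfies \eqref{cov} with the same constant $c$. In particular, $\Theta_X(n)\geq cn^{-1/p}$.
\end{proposition}
\begin{proof}
Let $(A_i)_{i=1}^n$ be a covering. Fix $r_i>\ro(A_i)$, $0<\gamma<c/\n{(r_i)}_p$ and $0<\delta<1$. Take a generic point $x_0$ with $\n{x_0}<\delta$ and put $I=\{i\colon x_0\in A_i\}$, which is a nonempty set. For each $i\notin I$ choose a functional which strictly separates $x_0$ from $A_i$. Let $E$ be the span of these functionals and let $Y$ be their common kernel. Then $x_0+Y$ misses $A_i$ for $i\notin I$.

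For $i\in I$ the set $F_i=\{f\in X^\ast\colon f\leq 1\mbox{ on }A_i-x_0\}$ is bounded, because $x_0$ is an interior point of $A_i$. Moreover, $\chi(F_i)\geq 1/r_i$. Otherwise \eqref{chi} and the bipolar theorem would give $x_0+r_iB_Z\subseteq A_i$ for some $Z\in\cof(X)$. By Lemma~\ref{ultra}(a), $F_i$ belongs to an ultrafilter $U_i$ with $\rad U_i\geq 1/r_i$.

Let $\Delta$ be the simplex of probability vectors on $I$. Translation does not change the radius of an ultrafilter, so property $L(q,c)$ and H\"older's inequality give
$$
\Bigl\|\sum_{i\in I}\lambda_iU_i-z\Bigr\|\geq c\,\n{(\lambda_i/r_i)_{i\in I}}_q\geq\frac{c}{\n{(r_i)}_p}>\gamma\quad(\lambda\in\Delta,\ z\in E);
$$
this holds first when all $\lambda_i$ are positive, and then for all $\lambda$ by continuity. Let $C$ be a common bound for the norms of the elements of the sets $F_i$. The functions $(\lambda,z)\mapsto\n{\sum_i\lambda_if_i-z}$, where $f_i\in F_i$, are equi-Lipschitz. Using a fine finite net of the compact set $\Delta\times(C+\gamma+1)B_E$, we can therefore select $f_i\in F_i$ $(i\in I)$ so that
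$$
\Bigl\|\sum_{i\in I}\lambda_if_i-z\Bigr\|>\gamma
$$
on that set. For the remaining $z\in E$ this inequality is automatic.

Since $Y^\ast=X^\ast/E$, the convex hull of $\{f_i|_Y\colon i\in I\}$ misses $\gamma B_{Y^\ast}$. Separating these two weak$^\ast$-compact convex sets, we get $y\in S_Y$ with $f_i(y)>\gamma$ for all $i\in I$. The point $x_0+y/\gamma$ belongs to no $A_i$, whence $1<\delta+1/\gamma$. Letting $\delta\to 0$, $\gamma\to c/\n{(r_i)}_p$ and $r_i\to\ro(A_i)$ completes the proof.
\end{proof}

Property $L(q,c)$ concerns sums taken in a prescribed order, whereas a lower bound on $b_X$ only provides one good order.

\begin{lemma}\label{extract}
Let $V_1,\ldots,V_n$ be bounded ultrafilters on $X^\ast$ with $\rad V_i\geq a>0$. Then there are a permutation $\pi$ and signs $\e_1,\ldots,\e_n$ such that
$$
\n{\e_1V_{\pi(1)}+\ldots+\e_nV_{\pi(n)}}\geq\tfrac12a\,b_X(n).
$$
\end{lemma}
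\begin{proof}
Let $S$ be the maximum of the left-hand side over all permutations and signs, and let $0<\delta<a$. Extend $(V_i)$ to an $n$-periodic sequence. Let $\mathcal{W}$ be the finite family of all sums of fewer than $n$ terms of the form $\pm V_i$, taken in any order, including the empty sum. Choose $f_1,f_2,\ldots$ inductively, all in a fixed bounded set which belongs to every $V_i$, so that $\n{f_l-f_j}>a-\delta$ for $j<l$ and
$$
\bigl\lvert\,\n{z+\e f_l+W}-\n{z+\e V_l+W}\,\bigr\rvert<\delta
$$
whenever $\e=\pm1$, $W\in\mathcal{W}$ and $z$ is a combination of $f_1,\ldots,f_{l-1}$ with coefficients in $\{-1,0,1\}$. This is possible, as each of these finitely many conditions on $f_l$ defines a member of $V_l$.

The set $F_i=\{\pm f_l\colon l\equiv i\pmod n\}$ contains an infinite $(a-\delta)$-separated subset, so $\chi(F_i)\geq(a-\delta)/2$. Every element of $F_1+\ldots+F_n$ has the form $\e_1f_{l_1}+\ldots+\e_nf_{l_n}$, where $l_1<\ldots<l_n$ are distinct modulo $n$. Replacing $f_{l_n},\ldots,f_{l_1}$, in this order, by the corresponding ultrafilters shows that its norm is at most $S+n\delta$. Hence $\frac12(a-\delta)b_X(n)\leq S+n\delta$, and we let $\delta\to 0$.
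\end{proof}

For $q=1$ we can pass from one good order to every order. The idea is to repeat a well-ordered sum many times and to read the resulting array along its diagonals.

\begin{proposition}\label{diagonal}
If $b_X(n)\geq cn$ for all $n\in\N$, then $X^\ast$ has property $L(1,c^2/32)$.
\end{proposition}
\begin{proof}
Let $s=\n{U_1+\ldots+U_n}$. We first show that
\begin{equation}\label{equal}
s\geq c^2n/32\quad\mbox{ whenever }\rad U_i\geq 1\mbox{ for all }i.
\end{equation}
Put $D_i=U_i-U_i$. By Lemmas~\ref{ultra}(b) and \ref{extract}, some sum $V=\e_1D_{\pi(1)}+\ldots+\e_nD_{\pi(n)}$ satisfies $\n{V}\geq cn/2$. As $V$ is weak$^\ast$-null, Lemma~\ref{ultra}(c) gives $\rad V\geq cn/4$. Applying Lemma~\ref{extract} to $n$ copies of $V$, we find signs $\eta_j$ with
$$
\n{\eta_1V+\ldots+\eta_nV}\geq c^2n^2/8.
$$
The left-hand side is an iterated limit of $\n{\sum_{j,i=1}^n\pm d_{j,i}}$, where $d_{j,i}$ is the variable of $D_i$ in the $j$th copy of $V$. Split this double sum into $2n-1$ parts according to the value of $j-i$. Within one part a larger $i$ means a later copy of $V$, so its variables occur in the increasing order of $i$, whatever $\pi$ is. By Lemma~\ref{ultra}(b), the norm of each part has iterated limit at most $2s$. Thus $c^2n^2/8\leq 4ns$, which is \eqref{equal}.

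Now let the radii be arbitrary positive numbers. For large $N\in\N$ put $k_i=\lfloor N\rad U_i\rfloor\geq 1$ and replace each $U_i$ by $k_i$ consecutive copies of $k_i^{-1}U_i$. The new sum has norm at most $s$, because $\sum_ik_i^{-1}\sum_{l\leq k_i}f_{i,l}$ is the average of the sums $\sum_if_{i,l_i}$ over all choices of $l_i\leq k_i$. All its terms have radius at least $1/N$. By \eqref{equal} and homogeneity, $s\geq\frac{c^2}{32}\sum_ik_i/N$, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Main Theorem (conclusion)]
Let $p=\infty$. Inequality \eqref{bm} implies $b_X(n)\gtrsim n$. By Propositions~\ref{diagonal} and \ref{onestep}, the latter estimate implies \eqref{cov}, that is, $\inf_n\Theta_X(n)>0$. This gives the `if' parts of (A) and (B).

Let $p=1$. By Lemma~\ref{ultra}(b) we always have $\rad U_i\leq\n{D_i}\leq 2\n{U_1+\ldots+U_n}$, so every dual space has property $L(\infty,\frac12)$. Hence \eqref{cov} holds with $c=\frac12$ and $\Theta_X(n)\geq 1/(2n)$, which settles (A) and (B).

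The last estimate also proves \eqref{twosided} in the remaining case where $b_X(n)<4$ for all $n$. Formula \eqref{formula} follows from \eqref{twosided}, Lemma~\ref{fekete} and the obvious bound $\Theta_X(n)\leq 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
Recall that a Banach space has {\it cotype} $q\in[2,\infty)$ with constant $C$ if all its finite sequences satisfy $(\sum_i\n{f_i}^q)^{1/q}\leq C(\mathbb{E}\n{\sum_i\e_if_i}^2)^{1/2}$, where $\e_i$ are independent random signs.

\begin{proposition}\label{criteria}
Let $1/p+1/q=1$.
\begin{itemize}
\item[{\rm (a)}] If $X^\ast$ has cotype $q$ with constant $C$, then it has property $L(q,1/(2C))$.
\item[{\rm (b)}] If $q<\infty$ and $X^\ast$ is isometric to an $\ell_q$-sum of finite-dimensional spaces, then it has property $L(q,1)$.
\item[{\rm (c)}] If $X^\ast$ contains an isomorphic copy of $\ell_q$ (of $c_0$, if $q=\infty$), then $\Theta_X(n)\lesssim n^{-1/p}$.
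\end{itemize}
\end{proposition}
\begin{proof}
(a) Apply the cotype inequality to the differences $f_i-f_i'$ and pass to the iterated limit. By Lemma~\ref{ultra}(b),
$$
\n{(\rad U_i)}_q\leq\Bigl(\sum_i\n{D_i}^q\Bigr)^{1/q}\leq 2C\n{U_1+\ldots+U_n}.
$$

(b) A bounded ultrafilter $U$ has a coordinatewise limit $u\in X^\ast$, and for every $z\in X^\ast$ we have $\n{z+U}^q=\n{z+u}^q+\n{U-u}^q$. Using this $n$ times gives
$$
\n{U_1+\ldots+U_n}^q\geq\sum_i\n{U_i-u_i}^q\geq\sum_i(\rad U_i)^q.
$$

(c) Let $(f_l)$ be a $2$-separated sequence equivalent to the unit vector basis, and put $F_i=\{\pm f_l\colon l\equiv i\pmod n\}$. Then $\chi(F_i)\geq 1$, while all elements of $F_1+\ldots+F_n$ have norm $O(n^{1/q})$. Now use \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Corollary]
We use Propositions~\ref{onestep} and \ref{criteria} throughout.

(i) If $K$ is scattered, then $C(K)^\ast=\ell_1(K)$ and (b) applies. Otherwise $K$ carries a nonatomic Radon probability measure, so $C(K)^\ast$ contains $L_1[0,1]$ and hence $\ell_2$. Being an $L_1$-space, it also has cotype $2$.

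(ii) Duals of $C^\ast$-algebras have cotype $2$ \cite{tj}. Both duals in question contain the trace class, and hence $\ell_2$.

(iii) For $p=1$ the dual $M$ contains $c_0$, and the bound $\Theta_X(n)\geq 1/(2n)$ holds in every space. Let $p>1$. The dual $L_q(M,\tau)$ has cotype $\max\{2,q\}$ (see \cite{px}). It contains $\ell_q$, spanned by a sequence of mutually orthogonal projections of finite trace. This settles the case $p\leq 2$. If $M$ is a product of matrix algebras, then (b) gives the lower bound $n^{-1/p}$. If it is not, then either $M$ has a summand $\mathcal{B}(H)$ with $\dim H=\infty$, or it has a nonzero projection of finite trace with no minimal subprojection. Accordingly, $L_q(M,\tau)$ contains the Schatten class $S_q$ or $L_q[0,1]$. In both cases it contains $\ell_2$, and for $p>2$ we get the order $n^{-1/2}$.
\end{proof}

On passing to Bochner spaces, the cotype condition becomes necessary as well.

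\begin{theorem}
Let $2\leq q<\infty$ and $1/p+1/q=1$. Then $X^\ast$ has cotype $q$ if and only if the coverings of the unit ball of $L_2([0,1];X)$ satisfy \eqref{cov} with some $c>0$.
\end{theorem}
\begin{proof}
Suppose $X^\ast$ has cotype $q$ with constant $C$. By Minkowski's inequality, so does $L_2(\mathcal{A};X^\ast)=L_2(\mathcal{A};X)^\ast$ for every finite algebra $\mathcal{A}$ of measurable sets. The norm of a functional on $L_2([0,1];X)$ is the increasing limit of the norms of its restrictions to the spaces $L_2(\mathcal{A};X)$. Hence $L_2([0,1];X)^\ast$ has cotype $q$, and \eqref{cov} follows from Propositions~\ref{criteria}(a) and \ref{onestep}.

Conversely, \eqref{cov} implies \eqref{bm}. Given $f_1,\ldots,f_n\in X^\ast$, put $F_i=\{\pm\mathsf{r}_lf_i\colon l\equiv i\pmod n\}$, where $\mathsf{r}_l$ are the Rademacher functions. Then $\chi(F_i)\geq\n{f_i}/2$, and each element of $F_1+\ldots+F_n$ has norm $(\mathbb{E}\n{\sum_i\e_if_i}^2)^{1/2}$. Thus \eqref{bm} gives the cotype inequality.
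\end{proof}

We turn to the relation with the asymptotic moduli. For a weak$^\ast$-compact set $K\subset X^\ast$, let $s_\e K$ be obtained by removing from $K$ all its relatively weak$^\ast$-open subsets of diameter at most $\e$. Iterating, with intersections at limit stages, we get the sets $s_\e^\xi K$. The {\it Szlenk index} $\Sz(X)$ is the least ordinal $\xi$ such that $s_\e^\xi B_{X^\ast}=\varnothing$ for all $\e>0$. If a separable reflexive space $X$ has an equivalent AUS norm, then $\Sz(X)\leq\omega$; if it has an equivalent AUC norm, then $\Sz(X^\ast)\leq\omega$ (see \cite{bl,kos}). Hence for $\xi\geq\omega$ the spaces in the next theorem have neither renorming. They are variants of the constructions in \cite{szlenk} and \cite{os2}.

\begin{theorem}\label{trees}
For every $1<p<\infty$ and every countable ordinal $\xi$ there is a separable reflexive space $Z$ with $\Sz(Z)>\xi$ and $\Sz(Z^\ast)>\xi$ such that $\Theta_Z(n)=n^{-1/p}$ for all $n\in\N$.
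\end{theorem}
\begin{proof}
Let $1/p+1/q=1$. For $\sigma\in\{1,\infty\}$ define $T_0(p,\sigma)=\R$ and
$$
T_\xi(p,\sigma)=\R\oplus_\sigma\Bigl(\bigoplus_{\eta<\xi,\ l\in\N}T_\eta(p,\sigma)\Bigr)_{\ell_p}\quad(\xi>0).
$$
Put $Z=\ell_p\oplus_pT_\xi(p,1)\oplus_pT_\xi(p,\infty)$. This is a separable reflexive space with a $1$-unconditional basis, and $Z^\ast=\ell_q\oplus_qT_\xi(q,\infty)\oplus_qT_\xi(q,1)$.

{\it Step 1: the Szlenk indices.} Let $K_\xi$ be the dual ball of $T_\xi(p,1)$; it is the product of $[-1,1]$ and the ball of an $\ell_q$-sum. We show by induction that $(t,0)\in s_{1/2}^\xi K_\xi$ for $\lvert t\rvert\leq 1$. This is clear for $\xi=0$. Let $\eta<\xi$ and let $J_l$ be the inclusion of the summand with index $(\eta,l)$. The map $f\mapsto(t,J_lf)$ is a weak$^\ast$-continuous isometric embedding of $K_\eta$ into $K_\xi$. By the inductive hypothesis, the points $(t,J_l(1,0))$ therefore belong to $s_{1/2}^\eta K_\xi$. They converge weak$^\ast$ to $(t,0)$ and are at distance $1$ from it. Thus $(t,0)\in s_{1/2}^{\eta+1}K_\xi$ for every $\eta<\xi$, as required. It follows that $\Sz(T_\xi(p,1))>\xi$, and likewise $\Sz(T_\xi(q,1))>\xi$. These spaces are summands of $Z$ and $Z^\ast$, respectively.

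{\it Step 2: the upper bound.} Let $\psi_i(x)$ be the norm of the part of the $\ell_p$-component of $x$ supported on $\{l\colon l\equiv i\pmod n\}$. Then $\ess{\psi_i}=1$ and $\sum_i\psi_i^p\leq 1$ on $B_Z$. The sets $\{x\in B_Z\colon\psi_i(x)\leq n^{-1/p}\}$ form a covering, so $\Theta_Z(n)\leq n^{-1/p}$ by \eqref{sublevel}.

{\it Step 3: the lower bound.} Say that a reflexive space $E$ has property (P) if
$$
\n{V_1+\ldots+V_n}^q\geq\n{V_1}^q+\ldots+\n{V_n}^q
$$
for all weakly null bounded ultrafilters on $E$. The space $\R$ has (P). The property passes from $E$ to $\R\oplus_\sigma E$, since the first coordinate tends to zero along a weakly null ultrafilter.

It also passes to countable $\ell_q$-sums. Indeed, let $E=(\bigoplus_jE_j)_{\ell_q}$, where each $E_j$ has (P). Let $P_j$ be the coordinate projections and $Q_N=\sum_{j>N}P_j$. For a bounded ultrafilter $V$ put
$$
\theta(V)=\n{V}^q-\sum_j\n{P_jV}^q=\lim_{N\to\infty}\n{Q_NV}^q.
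$$
If $W$ is weakly null, $f\in E$ and $N<N'$, then weak lower semicontinuity of the norm gives
$$
\n{Q_N(f+W)}^q\geq\n{(Q_N-Q_{N'})f}^q+\n{Q_{N'}(f+W)}^q.
$$
As $N'\to\infty$, the right-hand side tends to $\n{Q_Nf}^q+\theta(W)$. Taking the limit in $f$ along $V$ and then letting $N\to\infty$, we get $\theta(V+W)\geq\theta(V)+\theta(W)$. Consequently, for weakly null $V_1,\ldots,V_n$,
$$
\Bigl\|\sum_iV_i\Bigr\|^q=\sum_j\Bigl\|\sum_iP_jV_i\Bigr\|^q+\theta\Bigl(\sum_iV_i\Bigr)\geq\sum_i\Bigl(\sum_j\n{P_jV_i}^q+\theta(V_i)\Bigr)=\sum_i\n{V_i}^q.
$$

By transfinite induction, $Z^\ast$ has (P). As its basis is $1$-unconditional, we also have $\n{z+V}\geq\n{V}$ for every $z\in Z^\ast$ and every weakly null $V$. Now let $U_1,\ldots,U_n$ be bounded ultrafilters on $Z^\ast$ with weak limits $u_i$, and put $V_i=U_i-u_i$. Then
$$
\Bigl\|\sum_iU_i\Bigr\|^q\geq\Bigl\|\sum_iV_i\Bigr\|^q\geq\sum_i\n{V_i}^q\geq\sum_i(\rad U_i)^q.
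$$
Thus $Z^\ast$ has property $L(q,1)$, and Proposition~\ref{onestep} gives $\Theta_Z(n)\geq n^{-1/p}$.
\end{proof}

Between balls of finite dimension and balls of finite codimension lie the sets $x+rB_Y$, where $Y$ is an arbitrary closed infinite-dimensional subspace. Raja \cite{raja1} investigated whether some member of a covering must contain such a ball with $r$ close to $1$. For $\ell_2$ a sharp negative answer follows quickly from the solution of the distortion problem. Odell and Schlumprecht \cite{os1} proved that for every $\e>0$ there are sets $C_1,C_2,\ldots\subset S_{\ell_2}$ such that $\dist(C_i,S_Y)=0$ for each $i$ and each infinite-dimensional subspace $Y$, while $\lvert\langle u,v\rangle\rvert\leq\e$ whenever $u\in C_i$, $v\in C_j$ and $i\neq j$.

\begin{theorem}
For all $n\in\N$ and $r>n^{-1/2}$ there is a covering of $B_{\ell_2}$ by $n$ sets none of which contains an infinite-dimensional ball of radius $r$. There is no such covering for $r<n^{-1/2}$.
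\end{theorem}
\begin{proof}
The second assertion follows from the equality $\Theta_{\ell_2}(n)=n^{-1/2}$ of \cite{km}. For the first, choose $\e>0$ with $t=(1/n+\e)^{1/2}<r$, take the sets $C_i$ as above and put $\psi_i(x)=\sup_{u\in C_i}\lvert\langle x,u\rangle\rvert$. For any $u_i\in C_i$ the Gram matrix of $(u_i)_{i=1}^n$ has norm at most $1+n\e$, so $\sum_{i=1}^n\psi_i^2\leq 1+n\e$ on $B_{\ell_2}$. Hence the sets $A_i=\{x\in B_{\ell_2}\colon\psi_i(x)\leq t\}$ form a covering. If $x+rB_Y\subseteq A_i$, then $\psi_i\leq t/r<1$ on $B_Y$. This is impossible for an infinite-dimensional $Y$, because $\dist(C_i,S_Y)=0$.
\end{proof}

By assertion (A), the logarithm in \eqref{twosided} does not affect any lower bound of power type. We do not know whether it can be removed altogether.

\begin{problem}
Is it true that $\Theta_X(n)\asymp b_X(n)/n$ for every infinite-dimensional Banach space $X$?
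\end{problem}

\end{document}
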